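\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gaussian Fluctuations for Bounded Measurable Linear Statistics of $\beta$-Jacobi Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
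We prove a central limit theorem for linear statistics of the $\beta$-Jacobi ensemble with fixed exponents and $0<\beta<4$ that requires no regularity of the test function. Every uniformly bounded sequence of measurable functions, supported in a fixed compact part of the bulk, has Gaussian fluctuations as soon as its variance diverges. In particular, the number of eigenvalues in any Borel set of positive measure that stays away from the edges is asymptotically normal.

We also determine the variance of every such statistic up to constant factors, and we show that this estimate fails for all $\beta>4$.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question about the global fluctuations of random matrices is how rough a test function may be before the central limit theorem breaks down. For determinantal processes, Costin and Lebowitz \cite{CL} and Soshnikov \cite{So} found that smoothness is not needed at all. The number of points in any sequence of Borel sets is asymptotically normal when its variance diverges, and under mild growth conditions the same holds for general linear statistics. The proofs rely on the determinantal structure, which among the $\beta$-ensembles is available only at $\beta=2$.

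We take up this question for the $\beta$-Jacobi ensemble, the law on $[0,1]^n$ with density proportional to
\begin{equation}\label{jacobi}
\prod_i\lambda_i^{a-1}(1-\lambda_i)^{b-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta .
\end{equation}
Write $\lambda_i=(1+\cos\theta_i)/2$ with $\theta_i\in(0,\pi)$. For a function $f$ of the angle, put
\[
S(f)=\sum_{i=1}^n f(\theta_i),\qquad X(f)=S(f)-\E S(f).
\]

Several methods apply at general $\beta$. Johansson \cite{Jo} used loop equations to treat smooth functions and polynomial potentials. Dumitriu and Paquette \cite{DP}, whose paper is our starting point, combined path counting with a Poincar\'e inequality to reach all $C^1$ functions for \eqref{jacobi} with linearly growing exponents. Their aim was the widest possible class of test functions. Their method does not cover fixed exponents, a case which they examined numerically. Later work has lowered the regularity toward the Sobolev space $H^{1/2}$, on which the limiting variance is finite; see Feng, Tian and Wei \cite{FTW} for the circular ensemble and Zhang \cite{Zh} for the Gaussian one.

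Outside $H^{1/2}$, the general-$\beta$ theorems that we know of concern functions with finitely many jumps or logarithmic singularities; see \cite{BMP,CMNN}. The closest to ours is due to Killip \cite{Ki}, who used Pr\"ufer phases to prove normality of the eigenvalue counts in intervals for \eqref{jacobi} with fixed exponents. A general measurable function can oscillate everywhere, at and below the eigenvalue spacing, so its statistic depends on the microscopic arrangement of the whole spectrum.

\subsection{Our results}

\begin{assumption}\label{ass}
The parameters $a,b,\beta>0$ and a compact interval $I\subset(0,\pi)$ are fixed. Test functions are real, bounded and measurable, and they vanish outside $I$.
\end{assumption}

We extend test functions by zero to $\T=\mathbb R/2\pi\mathbb Z$ and write $\hat f(k)$ for their Fourier coefficients. Set
\[
N=2n,\qquad \|f\|_{(n)}^2=\sum_{k\in\mathbb Z}\bigl(1+\min(|k|,N)\bigr)|\hat f(k)|^2 .
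\]

\begin{theorem}\label{main}
Let $0<\beta<4$, and adopt Assumption~\ref{ass}.
\begin{enumerate}
\item There are $c,C,n_0>0$ such that for all $n\ge n_0$ and all test functions $f$,
\[
c\|f\|_{(n)}^2\le \Var S(f)\le C\|f\|_{(n)}^2 .
\]
\item If $f_n$ are test functions with $\|f_n\|_\infty^2/\Var S(f_n)\to0$, then $X(f_n)/\sqrt{\Var S(f_n)}$ converges in distribution to a standard normal variable.
\end{enumerate}
\end{theorem}

The theorem applies to every fixed test function outside $H^{1/2}$. It also applies to Chebyshev polynomials of any degrees $k_n\to\infty$, however large, after multiplication by a smooth cutoff.

\begin{corollary}\label{sets}
Let $0<\beta<4$. The number of angles in Borel sets $E_n\subset I$ is asymptotically normal whenever its variance diverges. The variance does diverge for every fixed Borel set $E\subset I$ of positive measure.
\end{corollary}

\begin{proof}
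Only the last claim needs proof. The function $t\mapsto|E\triangle(E+t)|$ is continuous, subadditive and not identically zero, so it is at least $c|t|$ near $0$. Hence $\int|E\triangle(E+t)|\,t^{-2}dt=\infty$, which says that $\mathbf 1_E\notin H^{1/2}$.
\end{proof}

Our second result shows that the value $4$ in the variance estimate cannot be raised.

\begin{proposition}\label{sharp}
If $\beta>4$, there are test functions $f_n$ with $\|f_n\|_\infty\le1$, and hence $\|f_n\|_{(n)}^2\le 3n$, for which $\Var S(f_n)\ge cn^{2-4/\beta}$ for large $n$.
\end{proposition}

This agrees with Assiotis's theorem \cite{As} on the truncated pair correlation of $\mathrm{Sine}_\beta$, by which that function is absolutely integrable exactly when $\beta<4$.

\begin{remark}
We do not treat test functions that reach the edges, exponents that grow with $n$, or the case $\beta=4$. For $\beta>4$ we make no claim about the limiting distribution.
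\end{remark}

The proof has four steps.
\begin{itemize}
\item[Step 1.] Show that the harmonics of the Pr\"ufer phase are nearly martingales, and bound their increments by Parseval's identity (Section~\ref{sec:phase}).
\item[Step 2.] Prove the central limit theorem for polynomials of degree $O(n)$ (Section~\ref{sec:poly}).
\item[Step 3.] Continue the correlation functions analytically, to see that frequencies far above $n$ have the variance of a Poisson process (Section~\ref{sec:high}).
\item[Step 4.] Resample each eigenvalue inside a tiny cell, to see that these frequencies contribute an independent Gaussian (Section~\ref{sec:ext}).
\end{itemize}
Section~\ref{sec:sharp} proves Proposition~\ref{sharp}. Two appendices contain moment estimates.

\subsection{Reparameterization}

Let $\alpha_1,\alpha_2,\dots$ be independent, where $\alpha_j$ has density proportional to $(1-x)^{s_j-1}(1+x)^{t_j-1}$ on $(-1,1)$ and
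\[
(s_j,t_j)=\begin{cases}\bigl(\tfrac\beta4(j-1)+b,\ \tfrac\beta4(j-1)+a\bigr)&j\text{ odd},\\[2pt]
\bigl(\tfrac\beta4(j-2)+a+b,\ \tfrac\beta4j\bigr)&j\text{ even}.\end{cases}
\]
Define Blaschke products by $B_1=-z$ and $B_{j+1}=z(\alpha_j+B_j)/(1+\alpha_jB_j)$. By the theorem of Killip and Nenciu \cite{KN}, the solutions of $B_N(z)=1$ are $e^{\pm\ii\theta_1},\dots,e^{\pm\ii\theta_n}$, with the $\theta_i$ distributed as above. (We list their Verblunsky coefficients in reverse order; $B_N/z$ is the Schur function of their measure.) With $\gamma=2/\beta$,
\begin{equation}\label{moments}
\E\alpha_j=\frac{\mu_j}j+O(j^{-2}),\quad \E\alpha_j^2=\frac\gamma j+O(j^{-2}),\quad \E\alpha_j^3=O(j^{-2}),\quad \E|\alpha_j|^m\le C_mj^{-m/2},
\end{equation}
where $\mu_j$ depends only on the parity of $j$. For each $m$, the expectation $\E[(1-|\alpha_j|)^{-m};|\alpha_j|>1/2]$ is exponentially small as $j\to\infty$. Put $\tilde\alpha_j=\alpha_j-\E\alpha_j$ and $\F_j=\sigma(\alpha_1,\dots,\alpha_{j-1})$.

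For $z=e^{\ii\theta}$ we have $B_j=e^{\ii\psi_j(\theta)}$, where the Pr\"ufer phases \cite{Ki,KS} satisfy $\psi_1=\theta+\pi$ and
\begin{equation}\label{prufer}
\psi_{j+1}=\psi_j+\theta-2\arg(1+\alpha_jB_j),\qquad \psi'_{j+1}=1+P_j\psi_j',\qquad P_j=\frac{1-\alpha_j^2}{|1+\alpha_jB_j|^2}.
\end{equation}
Let $u_j=\psi_j-j\theta$ and $v_j=e^{\ii u_j}$, and write $\av F=\frac1{2\pi}\int_\T F$. If $h$ is smooth and supported in $(0,\pi)$, then $S(h)=-\int h'\lfloor\psi_N/2\pi\rfloor$. Expanding the fractional part gives
\begin{equation}\label{haldane}
S(h)=N\av h-\av{h'u_N}-2\sum_{l\ge1}\frac1l\operatorname{Im}\av{h'B_N^l},
\end{equation}
an exact version of Haldane's expansion of the density in harmonics \cite{Ha}.

We write $\|\cdot\|_q$ for norms on $\T$ with normalized measure, and $\|Y\|=(\E|Y|^2)^{1/2}$ for random variables. A \emph{cutoff} is a function $\chi:\T\to[0,1]$, supported in $(0,\pi)$, with $|\chi^{(k)}|\le C^{k+1}k^{2k}$ for all $k\geq1$. It can be chosen equal to $1$ on any given compact subinterval. Estimates hold \emph{in the bulk} if they are uniform on each compact subinterval of $(0,\pi)$. Constants may depend on that subinterval, on the cutoffs and on $a,b,\beta$, and $n$ is always large. The de la Vall\'ee Poussin kernel $V_L$ has Fourier coefficients equal to $1$ for $|k|\le L$, equal to $0$ for $|k|\ge2L$, and linear in between. It satisfies $\|V_L\|_1\le3$.

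\section{Harmonics of the Phase}\label{sec:phase}

Everything in this section except Lemma~\ref{harm} holds for all $\beta>0$. The first two lemmas are proved in Appendix~\ref{app:phase}.

\begin{lemma}\label{deriv}
There are $p\in(1,2)$ and $j_0$ such that $\E\psi_j'(\theta)^p\le Cj^p$ in the bulk. If the recursion for $\psi$ is restarted at a time $i\ge j_0$ from any value $x$, then $\E\,\partial\psi_j/\partial x\le C(j/i)^{1/2}$ for $j\ge i$.
\end{lemma}

\begin{lemma}\label{inside}
For every $A$ we have $\E|B_j(\zeta)|^{2l}\le C_Al^{-A}$ whenever $|\zeta|=1-1/N$, $N/2\le j\le N$ and $l\ge1$.
\end{lemma}

\subsection{Martingale expansions}

For a random function $U$ on $\T$, define
\[
[U]_j=\sup_\theta\|U(\theta)\|+\sup_{\theta\ne\theta'}\frac{\|U(\theta)-U(\theta')\|}{(j|\theta-\theta'|)^{p/2}} .
\]
Conditional expectation does not increase this norm. When working with the $l$th harmonic, we write $U=O_j(x)$ if $[\chi U]_j\le C(1+|l|)^Cx$ for each cutoff $\chi$. By Lemma~\ref{deriv} and the inequality $\min(1,t^2)\le|t|^p$, a function of $(\theta,e^{\ii j\theta},B_j)$ with $C^1$ norm $x$ is $O_j(x)$.

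\begin{lemma}\label{expand}
For each integer $l$ there are $\F_j$-measurable functions $w_j=v_j^l+O_j(j^{-1})$ with
\begin{equation}\label{wrec}
w_{j+1}=\Bigl(\frac j{j+1}\Bigr)^{\gamma l^2}w_j+l\tilde\alpha_j\bigl(z^{-j}v_j^{l-1}-z^jv_j^{l+1}\bigr)+(\alpha_j^2-\E\alpha_j^2)v_j^lq_l(B_j)+\varepsilon_j+d_j .
\end{equation}
Here $q_l(B)=\frac{l^2+l}2B^2-l^2+\frac{l^2-l}2B^{-2}$, the $\varepsilon_j=O_j(j^{-3/2})$ are martingale differences, and $d_j=O_j(j^{-2})$. Similarly, with errors of the same kind, there are $\tilde u_j=u_j+O_j(j^{-1})$ with
\begin{equation}\label{urec}
\tilde u_{j+1}=\tilde u_j-2\tilde\alpha_j\sin\psi_j+(\alpha_j^2-\E\alpha_j^2)\sin2\psi_j+\varepsilon_j+d_j .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $j$ all the terms are $O_j(1)$, so let $j$ be large. Taylor's formula gives
\[
\frac{v_{j+1}^l}{v_j^l}=\Bigl(\frac{1+\alpha_j\bar B_j}{1+\alpha_jB_j}\Bigr)^l=1+l\alpha_j(\bar B_j-B_j)+\alpha_j^2q_l(B_j)+\alpha_j^3\tilde q_l(B_j)+O_j(j^{-2}),
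\]
where $\tilde q_l$ is a Laurent polynomial with coefficients $O(|l|^3)$. By \eqref{moments}, the conditional mean of this ratio is
\[
1-\frac{\gamma l^2}j+\frac1j\sum_{m=\pm1,\pm2}c_{m,j}B_j^m+O_j(j^{-2}),\qquad c_{\pm1,j}=\mp l\mu_j,\quad c_{\pm2,j}=\frac{\gamma(l^2\pm l)}2 .
\]
The equations $e_{m,j}=c_{m,j}+z^me_{m,j+1}$ have the solutions
\[
e_{\pm1,j}=\frac{c_{\pm1,j}+z^{\pm1}c_{\pm1,j+1}}{1-z^{\pm2}},\qquad e_{\pm2,j}=\frac{c_{\pm2,j}}{1-z^{\pm2}},
\]
which are smooth in the bulk. Take $w_j=v_j^l(1+j^{-1}\sum_me_{m,j}B_j^m)$. The difference $v_{j+1}^lB_{j+1}^m-z^mv_j^lB_j^m$ is $O_j(j^{-1/2})$ and has conditional mean $O_j(j^{-1})$. So the oscillating drift cancels, and \eqref{wrec} follows. The same construction, applied to $-2\arg(1+\alpha e^{\ii\psi})=-2\alpha\sin\psi+\alpha^2\sin2\psi-\cdots$, gives \eqref{urec}.
\end{proof}

Iterating \eqref{wrec}, we obtain for $i\le j$ and $l\neq0$, in the bulk,
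\begin{equation}\label{cond}
\Bigl\|\E[v_j^l\mid\F_i]-\Bigl(\frac ij\Bigr)^{\gamma l^2}v_i^l\Bigr\|\le C|l|^C\biggl(\frac1i\Bigl(\frac ij\Bigr)^{\gamma l^2}+\frac1j+\sum_{i\le m<j}\frac1{m^2}\Bigl(\frac{m+1}j\Bigr)^{\gamma l^2}\biggr)\le\frac{C|l|^C}i .
\end{equation}
If $j\le2i$, the function inside the norm is also $O_i(1/i)$.

Put $p'=(1+p)/2$ and $\cE_J(G)=\sum_k|\hat G(k)|^2(1+|k|/J)^{-p'}$.

\begin{lemma}\label{bessel}
Let $g,G\in L^2(\T)$, with $g$ supported in the bulk.
\begin{enumerate}
\item For $m\in\mathbb Z$ and distinct integers $k_j$, $\ \sum_{J\le j<2J}\|\av{gz^{k_j}v_j^m}\|^2\le C(1+|m|)^C\|g\|_2^2$.
\item For any random function $U$, $\ \sum_{|k|\le4J}\|\av{Gz^kU}\|^2\le C[U]_J^2\,\cE_J(G)$.
\item For a cutoff $\chi$ and $m=\pm1,\pm2$, $\ \sum_{J\le j<2J}\|\av{\chi GB_j^m}\|^2\le C\cE_J(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $m=0$ this is Bessel's inequality. Otherwise, split $[J,2J)$ into $O(m^2)$ blocks, in each of which the ratio of any two indices is at most $1+m^{-2}$. If $J'$ is the last index in the block of $j$, then \eqref{cond} gives
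\begin{equation}\label{freeze0}
v_j^m=\kappa_j\,\E[v_{J'}^m\mid\F_j]+O_J(1/J),\qquad 1\le\kappa_j\le e^\gamma .
\end{equation}
By Jensen's inequality and Parseval's identity, the first terms contribute at most
\[
C\,\E\sum_j|\av{gz^{k_j}v_{J'}^m}|^2\le C\,\E\|gv_{J'}^m\|_2^2=C\|g\|_2^2
\]
per block. The errors contribute at most $C|m|^C\|g\|_2^2/J$.

(2) Write $G=\sum_{s\ge0}G_s$, where $G_0$ has frequencies $|k|\le16J$ and $G_s$ has frequencies $2^{s+3}J<|k|\le2^{s+4}J$. For $s\ge1$ let $U_s$ be the Fej\'er mean of $U$ of degree $2^{s+2}J$, and let $U_0=0$. Then $\av{G_sz^kU_s}=0$ for $|k|\le4J$. Since $p/2<1$, we have $\|U(\theta)-U_s(\theta)\|\le C2^{-sp/2}[U]_J$. By Parseval and Minkowski, the square root of the sum is at most $C[U]_J\sum_s2^{-sp/2}\|G_s\|_2$. Now apply Cauchy--Schwarz.

(3) Repeat the proof of (1) with $k_j=mj$, using (2) both for $\chi v_{J'}^m$ and for each error term.
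\end{proof}

The hypothesis $\beta<4$, that is $\gamma>1/2$, enters in the next lemma. Under it, fix $\eta>0$ with $\frac12+\eta<\min(\gamma,p/2)$.

\begin{lemma}\label{harm}
Let $\beta<4$, $l\ne0$, and let $g$ be supported in the bulk. Then
\begin{equation}\label{single}
\|\av{gv_j^l}\|^2\le C|l|^C\|g\|_2^2/j\qquad(j\ge1).
\end{equation}
Moreover, up to an error of norm at most $C|l|^CN^{-1/2-\eta}\|g\|_2$,
\begin{equation}\label{firstorder}
\av{gv_N^l}=l\sum_{j<N}\Bigl(\frac{j+1}N\Bigr)^{\gamma l^2}\tilde\alpha_j\bigl\langle g\,(z^{-j}v_j^{l-1}-z^jv_j^{l+1})\bigr\rangle .
\end{equation}
For $0<\delta\le1$, the terms with $j+1\le\delta N$ have total variance at most $C|l|^C\delta^{2\gamma l^2-1}\|g\|_2^2/N$.
\end{lemma}

\begin{proof}
We omit factors $C|l|^C\|g\|_2^2$. Iterate \eqref{wrec} up to any time $N$, not necessarily even. By Lemma~\ref{bessel}(1), the first-order terms with $J\le j<2J$ and $j+1\le\delta N$ have variance at most $\delta^{2\gamma(l^2-1)}(J/N)^{2\gamma}J^{-1}$. Since $2\gamma>1$, summing over dyadic $J$ proves the last claim.

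The initial term, the difference $w_N-v_N^l$, and the terms $\varepsilon_j,d_j$ contribute at most $N^{-1-2\eta}$ to the second moment. The second-order terms contribute at most $\sum_j(j/N)^{2\gamma}j^{-2}\le C/N$. This proves \eqref{single}.

We now estimate the second-order terms again, using \eqref{single} for the constant term of $q_l$ and Lemma~\ref{bessel}(1) for the other two. Each dyadic block contributes at most $(J/N)^{2\gamma}J^{-2}$, and the total is $O(N^{-1-2\eta})$.
\end{proof}

\subsection{Mixing}

Fix $R$ and a compact subinterval of $(0,\pi)$. Call $(i,\theta,\theta')$ \emph{admissible} if $\theta,\theta'$ lie in that interval and $i|\theta-\theta'|\le R$. For fixed integers $m,m'$, attach to it the variable $Y=v_i(\theta)^mv_i(\theta')^{m'}$.

\begin{lemma}\label{mixing}
Let $Y_1,Y_2$ be attached to admissible triples $(i_1,\theta_1,\theta_1')$ and $(i_2,\theta_2,\theta_2')$ with $i_1\le i_2$. Then $\Cov(Y_1,Y_2)\to0$ along any sequence for which $i_1\to\infty$ and $i_2/i_1+i_1|\theta_1-\theta_2|\to\infty$.
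\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{forget}
\lim_{T\to\infty}\limsup_{i\to\infty}\sup_{\theta,\theta'}\E\bigl|\E[Y\mid\F_{\lfloor i/T\rfloor}]-\E Y\bigr|=0 .
\end{equation}
Fix $T'$ and let $s'=\lfloor i/T'\rfloor$. Restart the recursion for the angle $\theta'$ at time $s'$ from the value $\psi_{s'}(\theta)$. By Lemma~\ref{deriv}, this changes $Y$ by at most $C\sqrt{T'}\cdot R/T'$ in $L^1$. The modified variable has conditional mean $H(\psi_{s'}(\theta))$ given $\F_{s'}$, where $H$ is periodic, bounded by $1$ and $C\sqrt{T'}$-Lipschitz. So $H$ is uniformly close to a Fej\'er mean whose degree depends only on $T'$ and the desired accuracy. By \eqref{cond}, each nonconstant harmonic has small conditional mean given $\F_{\lfloor i/T\rfloor}$ once $T/T'$ and then $i$ are large. This proves \eqref{forget}, and with it the lemma when $i_2/i_1\to\infty$.

Suppose now that $i_2/i_1$ is bounded and $i_1|\theta_1-\theta_2|\to\infty$. By \eqref{forget}, it suffices to show that $\Cov(Y_1,Y_2\mid\F_s)\to0$ for $s=\lfloor i_1/T\rfloor$ with $T$ fixed. The step from $v_j$ to $v_{j+1}$ is the M\"obius action of $1+\alpha_j\mathsf D_j$, where
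\[
\mathsf D_j=\begin{pmatrix}0&z^{-j}\\ z^j&0\end{pmatrix}.
\]
The products of these matrices over $[s,i_1)$ and $[s,i_2)$ are tight, and their determinants are bounded below in probability. On compact sets of such matrices the action on the circle is uniformly continuous. It therefore suffices to show that the products at $\theta_1,\theta_1'$ are asymptotically independent of those at $\theta_2,\theta_2'$.

Split each product into $M$ blocks of nearly equal length, and replace each block product $\Pi$ by $\Pi'=1+\sum\alpha_j\mathsf D_j$. Expanding shows that $\Pi-1$ and $\Pi'-1$ have mean and second moment $O(M^{-1})$, while $\Pi-\Pi'$ has mean and second moment $O(M^{-2})$. By independence of the blocks, the mean square error $e_k$ after $k$ blocks obeys $e_k\le(1+C/M)e_{k-1}+CM^{-2}$, so $e_M\le C/M$.

For fixed $M$, the approximations are polynomials in the block sums $\sum\alpha_jz^{\pm j}$. By Lyapunov's theorem, every subsequential limit of these sums is jointly Gaussian. The covariances between the two groups are sums such as $\sum\Var(\alpha_j)e^{\ii j(\pm\theta_1\pm\theta_2)}$, and they tend to $0$ by summation by parts. Hence the two groups are independent in the limit.
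\end{proof}

\section{Polynomial Fluctuations up to Degree $O(n)$}\label{sec:poly}

This section proves the following proposition.

\begin{proposition}\label{low}
Let $\beta<4$, and fix $K\ge1$ and a cutoff $\chi$. Let $h=\chi h_0$, where $h_0$ is a real trigonometric polynomial of degree at most $2KN$.
\begin{enumerate}
\item $\Var S(h)\le C_K\|h_0\|_{(n)}^2$.
\item $|\E S(h)-N\av h|\le C_K\sqrt N\|h_0\|_1$.
\item If $\|h_0\|_{(n)}\le1$ and $\|h_0\|_\infty\to0$, then $\E e^{\ii tX(h)}-e^{-t^2\Var S(h)/2}\to0$ for each $t$.
\end{enumerate}
\end{proposition}

Constants in this section may depend on $K$. We normalize so that $\|h_0\|_{(n)}\le1$. Then
\[
\sum_k|k||\hat h(k)|^2\le C,\qquad \|h'\|_2^2\le CN .
\]
Bernstein's inequality also gives $\|h'\|_q\le CN\|h_0\|_q$ for $1\le q\le\infty$.

\subsection{The nonzero harmonics}

Let $Q$ be the Fourier multiplier $\phi(k/N)$, where $\phi$ is smooth, compactly supported and equal to $1$ on $[0,5K]$. The part of $h'$ with frequencies $|k|>3KN$ has sup norm $O(N^{-10}\|h_0\|_2)$. Hence, for $F$ in the Hardy space $H^2$,
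\begin{equation}\label{Qbound}
\sum_{k\ge-2N}|\av{h'z^kF}|^2\le2\|h'QF\|_2^2+CN^{-20}\|h_0\|_2^2\|F\|_2^2 .
\end{equation}
The function $QF$ is the convolution of $F((1-1/N)z)$ with a kernel of bounded $L^1$ norm. Lemma~\ref{inside} thus gives $\|QB_j^l(\theta)\|\le C_Al^{-A}$ for $N/2\le j\le N$.

Fix a small $\epsilon>0$. Since $B_N(0)=0$, the powers $B_N^l$ are orthonormal. Applying \eqref{Qbound} to $F=\sum_{l>N^\epsilon}B_N^l/l$ shows that
\begin{equation}\label{fartail}
\Bigl\|\sum_{l>N^\epsilon}\frac1l\av{h'B_N^l}\Bigr\|\le CN^{-5}\|h_0\|_2 .
\end{equation}
This holds for all $\beta>0$.

For $l\le N^\epsilon$ we use Lemma~\ref{harm} with $g=h'z^{lN}$. If $\epsilon$ is small, the errors in \eqref{firstorder} sum to $O(N^{-\eta/2})$. We claim that the sum in \eqref{firstorder} has norm at most $C/l$. This is already known for $l=1$, so let $l\ge2$.

The terms with $j<N/2$ obey this bound by the last assertion of Lemma~\ref{harm}. For $j\ge N/2$ and $m=l\pm1$, apply \eqref{freeze0}. It replaces $gz^{\pm j}v_j^m$ by a bounded multiple of the conditional mean of $h'z^{k_j}B_{J'}^m$, where
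\[
k_j=l(N-j)-m(J'-j)\ge-N .
\]
These integers are distinct. By \eqref{Qbound}, the terms with $j\ge N/2$ therefore have variance at most $l^C(C_Al^{-A}+C/N)$. This proves the claim.

Consequently the nonzero harmonics in \eqref{haldane} have total norm $O(1)$, and those with $l>L$ have total norm at most $C/L+o(1)$. By \eqref{cond} with $i=1$, we also have $|\E v_N^l|\le Cl^CN^{-1/2-\eta}$. Together with \eqref{fartail} and $\|h_0\|_2\le C\sqrt N\|h_0\|_1$, this shows that their total mean is $O(\sqrt N\|h_0\|_1)$.

\subsection{The zeroth harmonic}

Let $\chi_1$ be a cutoff equal to $1$ on the support of $\chi$. Since $\cE_j(h')\le Cj$, Lemma~\ref{bessel}(2) gives $\|\av{h'U}\|\le C\sqrt j$ whenever $U=O_j(1)$. Summing \eqref{urec}, and using Lemma~\ref{bessel}(3) for the second-order terms, we find for $1\le J_0\le N$ that
\begin{equation}\label{zeroth}
\Bigl\|\av{h'u_N}-\av{h'u_{J_0}}+2\sum_{J_0\le j<N}\tilde\alpha_j\av{h'\sin\psi_j}\Bigr\|\le CJ_0^{-1/2}.
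\end{equation}
By Lemma~\ref{bessel}(3), the sum over $j$ has variance at most
\begin{equation}\label{scales}
C\sum_{J\text{ dyadic}}\frac{\cE_J(h')}J\le C\sum_{k\neq0}|k||\hat h(k)|^2\sum_{J\text{ dyadic}}\min\Bigl(\frac{|k|}J,\Bigl(\frac J{|k|}\Bigr)^{p'-1}\Bigr)\le C .
\end{equation}
As $u_1$ is constant, the choice $J_0=1$ completes the proof of (1).

By \eqref{urec}, the function $\chi_1\E u_N$ is H\"older continuous of order $p/2$, uniformly in $N$, because $\sum j^{p/2-2}<\infty$. Mollifying at scale $1/N$ writes it as a function of size $O(N^{-p/2})$ plus a function whose derivative is $O(N^{1-p/2})$. Thus
\begin{equation}\label{zeromean}
|\av{h'\,\E u_N}|\le CN^{1-p/2}\|h_0\|_1,
\end{equation}
which completes the proof of (2).

\subsection{Asymptotic normality}

Assume now that $\|h_0\|_\infty\to0$. Choose a power of two $J_0\to\infty$ with $J_0=o(N)$ and $J_0\|h_0\|_\infty\to0$. Then $|\av{h'u_{J_0}}|\le2J_0\|h\|_\infty\to0$.

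Fix $M$. For dyadic $J$ and $J\le j<2J$, replace $h'$ in the sum in \eqref{zeroth} by $\chi_1G_J$, where
\[
G_J=h'*(V_{MJ}-V_{J/M}).
\]
As in \eqref{scales}, the error has variance $O(M^{1-p'})$. Among the nonzero harmonics, keep only those with $l\le L$, and in \eqref{firstorder} keep only the dyadic blocks with $J\ge\delta N$. If $L,M,1/\delta$ are large, then $X(h)$ is, for large $n$, as close as we wish in $L^2$ to a real martingale
\[
\mathcal M=\sum_{J_0\le j<N}\tilde\alpha_jA_j .
\]
Now fix $L,M,\delta$. For $J\le j<2J$, the variable $A_j$ is a linear combination of boundedly many terms
\[
x_j=\av{g_Jz^{\sigma j}v_j^m},\qquad \sigma=\pm1,\quad|m|\le L+1 .
\]
Each coefficient is a constant times $((j+1)/N)^{\gamma l^2}$, and $g_J$ is either $\chi_1G_J$ or $h'z^{\pm lN}\mathbf 1_{J\ge\delta N}$. In both cases
\begin{equation}\label{diffuse}
\sum_J\frac{\|g_J\|_2^2}J\le C,\qquad\|g_J\|_\infty\le CJ\|h_0\|_\infty ,
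\end{equation}
and the same bounds hold for $G_J$. Terms with $m=\sigma$ arise only from the zeroth harmonic.

\begin{lemma}\label{lln}
The conditional variance $\mathcal V=\sum_j\Var(\alpha_j)A_j^2$ satisfies $\E|\mathcal V-\E\mathcal V|\to0$.
\end{lemma}

\begin{proof}
It suffices to treat one sum
\[
\mathcal V'=\sum_J\frac1J\sum_{J\le j<2J}c_jx_jx_j',
\]
where $x_j'$ is a second term of the above form, with data $g_J',\sigma',m'$, and the weights $c_j$ are bounded. If $m=m'=0$, the sum is deterministic. So assume $m\ne0$.

\emph{Smoothing the weights.} Cut $[J,2J)$ into $D\ge2M$ equal sub-blocks, where $D$ is a fixed power of two. Let $i=i(j)$ be the first index in the sub-block of $j$. The weights vary by $O(1/D)+o(1)$ on each sub-block, except on the one containing $N$, beyond which they vanish. Replace $c_j$ by $c_i\phi(D(j-i)/J)$, where $\phi\in C_c^\infty(0,1)$ takes values in $[0,1]$ and equals $1$ outside a set of measure $1/D$. Outside a fraction $O(1/D)$ of the indices, the weights change by $O(1/D)+o(1)$. By Cauchy--Schwarz, with \eqref{single} for $x_j$ and Lemma~\ref{bessel}(1) for $x_j'$, the sum $\mathcal V'$ changes by $O(D^{-1/2})+o(1)$ in $L^1$.

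\emph{Freezing the phases.} Iterating \eqref{wrec} from $i$ to $j$ and using \eqref{single} gives
\[
\|\av{g_Jz^{\sigma j}(v_j^m-v_i^m)}\|^2\le C\Bigl(\frac1{DJ}+\frac1{J^2}\Bigr)\|g_J\|_2^2+\frac{C\,\mathbf 1_{|m|=1}}J\sum_{i\le i'<j}|\av{g_Jz^{\sigma j-mi'}}|^2 .
\]
Sum over $j\in[J,2J)$. If $m=-\sigma$, each frequency $j+i'$ occurs at most $J/D$ times, so the last terms total $O(\|g_J\|_2^2/D)$. If $m=\sigma$, they total at most $C\sum_{|k|\le J/D}|\widehat{\chi_1G_J}(k)|^2$. This is $o(1)\|G_J\|_2^2$, since $\hat G_J$ vanishes for $|k|\le J/M$ and $J\ge J_0\to\infty$. The same estimates apply to $x_j'$. Hence replacing $v_j$ by $v_i$ in both factors costs a further $O(D^{-1/2})+o(1)$ in $L^1$.

\emph{Averaging.} After these changes we can carry out the sum over $j$ in each sub-block. The result is $\int Y\,d\nu$, where $Y=v_i(\theta)^mv_i(\theta')^{m'}$ and $\nu$ is a deterministic complex measure on triples $(i,\theta,\theta')$. Since $\phi$ is smooth, the density of $\nu$ is at most
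\[
C_D\,|g_J(\theta)|\,|g_J'(\theta')|\,(1+J|\theta-\theta'|)^{-2}.
\]
When $\sigma=\sigma'$, this uses the fact that $\theta+\theta'$ stays away from $2\pi\mathbb Z$.

By \eqref{diffuse}, the total variation of $\nu$ is at most $C_D$, and the triples with $i|\theta-\theta'|>R$ carry at most $C_D/R$ of it. Discard these triples. Again by \eqref{diffuse}, the triples with $J\le i<2J$ and $\theta$ in a given interval of length $1/J$ carry at most $C_D\|h_0\|_\infty^2$. So for each $T$, the pairs of triples with $i_1\le i_2\le Ti_1$ and $i_1|\theta_1-\theta_2|\le T$ have $|\nu|\otimes|\nu|$-measure $o(1)$. Lemma~\ref{mixing} controls the other pairs, and the variance of the integral tends to $0$. Let $R\to\infty$ and then $D\to\infty$.
\end{proof}

The standardized $\alpha_j$ converge to a standard normal in law and in second moment. Quantile coupling thus gives independent standard normals $\xi_j$, each a function of $\alpha_j$, with $\|\tilde\alpha_j/\sqrt{\Var\alpha_j}-\xi_j\|\to0$. As $J_0\to\infty$, the martingale $\mathcal M$ differs by $o(1)$ in $L^2$ from $\sum_j\sqrt{\Var\alpha_j}\,A_j\xi_j$.

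This last sum has conditionally Gaussian increments, so it can be realized as a Brownian motion evaluated at the time $\mathcal V$. By Lemma~\ref{lln}, $\mathcal V-\Var\mathcal M\to0$ in probability. Hence $\E e^{\ii t\mathcal M}-e^{-t^2\Var\mathcal M/2}\to0$. Letting $L,M,1/\delta\to\infty$ proves Proposition~\ref{low}(3).

\section{Correlations at High Frequency}\label{sec:high}

In this section $\beta>0$ is arbitrary. We label the angles exchangeably, so that their density is
\[
\pp\propto\prod_i\cos^{2a-1}\tfrac{\theta_i}2\,\sin^{2b-1}\tfrac{\theta_i}2\,\prod_{i<j}\bigl|\sin\tfrac{\theta_i-\theta_j}2\,\sin\tfrac{\theta_i+\theta_j}2\bigr|^\beta .
\]
Let $\rho_1,\rho_2$ be the first two correlation functions. Let $\E^{x,y}$ denote expectation over the other angles, given that the first two equal $x$ and $y$. For $x$ in the bulk and $k\ge0$, put
\[
d_i=1+N|\theta_i-x|,\qquad D_k=2^{-k}\#\{i:d_i\le2^{k+1}\},\qquad \cN_x=\sum_id_i^{-2}\le\sum_k2^{-k}D_k .
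\]
Lemma~\ref{count} in Appendix~\ref{app:count} gives
\begin{equation}\label{Dk}
D_k\le C+C2^{-k}Z_k,\qquad \E e^{Z_k^2}\le C .
\end{equation}
By H\"older's inequality, every exponential moment of $\cN_x$ is bounded uniformly in $n$.

\begin{lemma}\label{harnack}
The following estimates hold in the bulk. If $F\ge0$ is a function of configurations that does not decrease when points are added, then
\begin{equation}\label{palm}
\rho_2(x,y)\,\E^{x,y}F(\theta_3,\dots,\theta_n)\le CN^2\|F(\theta_1,\dots,\theta_n)\| .
\end{equation}
The analogous bound holds for $\rho_1$, with $N$ in place of $N^2$. In particular $\rho_1\le CN$ and $\rho_2\le CN^2$. Furthermore, with $\omega=(N|x-x'|)^{\min(\beta,1)}$,
\begin{equation}\label{holder}
|\rho_2(x,y)-\rho_2(x',y)|\le CN^2\omega,\qquad n\int|\pp(x,\cdot)-\pp(x',\cdot)|\le CN\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi(\zeta)=\prod_{j\ge2}(\cos\zeta-\cos\theta_j)$, and let $\zeta$ be complex with $|\zeta-x|\le2/N$. Then $\log|\cos\zeta-\cos\theta_j|$ exceeds its average over $[\operatorname{Re}\zeta-1/N,\operatorname{Re}\zeta+1/N]$ by at most $Cd_j^{-2}$. For large $d_j$ this follows from Taylor's formula at $\operatorname{Re}\zeta$, as the first-order terms drop out. For bounded $d_j$ it follows from the integrability of the logarithm. By Jensen's inequality,
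\[
\sup_{|\zeta-x|\le2/N}|\Pi(\zeta)|^\beta\le e^{C\cN_x}N\int_{|t-x|\le3/N}|\Pi(t)|^\beta\,dt .
\]
Therefore $\pp(x,\cdot)\le Ce^{C\cN_x}N\int_{|t-x|\le3/N}\pp(t,\cdot)\,dt$. When $|x-x'|\le1/N$, Cauchy's estimate for $\Pi'$ bounds $|\pp(x,\cdot)-\pp(x',\cdot)|$ by $C\omega$ times the same quantity.

Apply these bounds in one or two coordinates and integrate over the others. The number of points within $3/N$ of $x$ is at most $16\cN_x$. So, for instance, the left side of \eqref{palm} is at most $CN^2\E[e^{C\cN_x+C\cN_y}F]$. Cauchy--Schwarz finishes the proof. For $|x-x'|>1/N$, \eqref{holder} follows from the bounds on $\rho_1$ and $\rho_2$.
\end{proof}

The next lemma adapts the complex translation of McBryan and Spencer \cite{MS}.

\begin{lemma}\label{analytic}
There is $r_0$ such that, in the bulk, if $r\ge r_0$, $N|x-y|\ge2r$ and $0\le k\le\lceil\log r\rceil$, then
\[
|\partial_x^k\rho_2(x,y)|\le r^CN^2(CN)^k .
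\]
Also $|\rho_1^{(k)}|\le N^C(CN)^k$ for $0\le k\le\lceil\log N\rceil$.
\end{lemma}

\begin{proof}
We show that $\rho_2(\cdot,y)$ extends analytically to the disc about $x$ of radius $\epsilon\log r/N$, for a small constant $\epsilon$, and is bounded there by $r^CN^2$. Cauchy's estimates then give the claim. We may assume $r\le cN$ with $c$ small, since this changes $\log r$ by at most a bounded factor.

Let $N|x-y|>r$, and define
\[
L(\theta)=\log_+\frac r{\max(1,N|\theta-x|)},\qquad T_t(\theta)=\theta+\frac{tL(\theta)}N .
\]
For real $|t|\le\epsilon$, the map $T_t$ is an increasing bijection of $(0,\pi)$. It fixes $y$ and sends $x$ to $x+t\log r/N$. A change of variables gives
\begin{equation}\label{shift}
\rho_2\Bigl(x+\frac{t\log r}N,y\Bigr)=\rho_2(x,y)\,\E^{x,y}e^{\Lambda(t)},\qquad e^{\Lambda(t)}=\frac{\pp(T_t\theta_1,\dots,T_t\theta_n)}{\pp(\theta_1,\dots,\theta_n)}\prod_{i\ge3}T_t'(\theta_i).
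\end{equation}
For complex $|t|\le\epsilon$, each ratio of sines or cosines appearing here, and each factor $T_t'$, is within $C\epsilon$ of $1$. So the right side of \eqref{shift} is analytic in $t$.

Let $t$ be purely imaginary. Since $|\sin(u+\ii v)|^2=\sin^2u+\sinh^2v$, the real part of $\Lambda$ has no first-order terms, and
\[
\operatorname{Re}\Lambda(t)\le C\epsilon^2\biggl(\sum_{i,j}\Bigl(\frac{L(\theta_i)-L(\theta_j)}{N(\theta_i-\theta_j)}\Bigr)^2+\frac1N\sum_iL(\theta_i)^2\biggr).
\]
The diagonal terms are read as derivatives. Suppose $2^k\le d_i<2^{k+1}$ and $2^{k'}\le d_j<2^{k'+1}$ with $k\le k'$. The difference quotient is then at most $C(1+k'-k)2^{-k'}$ in modulus, and it vanishes unless $2^k\le2r$. Also $L(\theta_i)\le\log_+(2r/2^k)$. Therefore
\[
\operatorname{Re}\Lambda(t)\le C\epsilon^2\sum_k\min\bigl(1,\sqrt{r2^{-k}}\bigr)(1+D_k^2).
\]
This remains true if the two fixed points are left out of the counts $D_k$.

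By \eqref{Dk}, the right side, evaluated on the full configuration, is at most $C\log r+C\epsilon^2\sum_k4^{-k}Z_k^2$. For small $\epsilon$, H\"older's inequality and \eqref{palm} now bound \eqref{shift} by $r^CN^2$. Finally, if $N|x-y|\ge2r$, each point of the disc is an imaginary displacement of a base point $x'$ with $N|x'-y|>r$. By uniqueness of analytic continuation, the bound holds on the whole disc.

The proof for $\rho_1$ is the same, with $r=cN$ and no point $y$.
\end{proof}

We write $o_K(1)$ for a quantity that tends to $0$ as $K\to\infty$, uniformly in large $n$ and in the test function.

\begin{proposition}\label{plateau}
Let $g=\chi g_0$, where $\chi$ is a cutoff and the real function $g_0\in L^2(\T)$ has no frequencies $|k|\le KN$. Then
\[
\E S(g)^2=\int g^2\rho_1+o_K(1)\,N\|g_0\|_2^2 .
\]
\end{proposition}

\begin{proof}
We must bound $\iint g(x)g(y)\rho_2(x,y)$. Take a smooth partition of unity $1=\phi_0+\sum_r\phi_r$ on $\mathbb R$, where $r=r_0,2r_0,4r_0,\dots$. We require that $\phi_0$ have compact support, that $\phi_r$ be supported where $2r\le|u|\le8r$, and that $|\phi_r^{(k)}|\le(Ck^2/r)^k$ for $k\ge1$. Put
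\[
\mathcal K_r(x,y)=\chi(x)\chi(y)\phi_r(N(x-y))\rho_2(x,y).
\]

For $r\ge r_0$ let $k=\lceil\log r\rceil$. Lemma~\ref{analytic} gives $|\partial_x^k\mathcal K_r|\le r^CN^2(CN)^k$. The function $g_0$ has a $k$th antiderivative of $L^2$ norm at most $(KN)^{-k}\|g_0\|_2$. Integration by parts and Schur's test bound the contribution of $\mathcal K_r$ by $r^{C-\log K}N\|g_0\|_2^2$. The sum over $r$ is $o_K(1)N\|g_0\|_2^2$.

Let $F$ be the Fej\'er kernel of degree $\lfloor KN\rfloor$. Since $g_0*F=0$, we may subtract from $\mathcal K_0$ its convolution with $F$ in $x$. By \eqref{holder} and Schur's test, the resulting kernel has operator norm at most
\[
CN\int F(t)\min(1,N|t|)^{\min(\beta,1)}\,dt=o_K(1)N.\qedhere
\]
\end{proof}

\section{Extension to Bounded Measurable Test Functions}\label{sec:ext}

Let $\beta<4$, and fix a cutoff $\chi$ equal to $1$ on a neighborhood of $I$.

\subsection{Computing the variance}

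\begin{proof}[Proof of Theorem~\ref{main}(1)]
Fix a large $K$ and write $f=\chi\,(f*V_{KN})+\chi\,(f-f*V_{KN})$. Propositions~\ref{low}(1) and~\ref{plateau} give the upper bound.

For the lower bound, we first claim that in the bulk
\begin{equation}\label{density}
\rho_1=\frac N{2\pi}(1+e),\qquad|e|\le CN^{-1/2},\qquad|e'|\le CN^{1/2}.
\end{equation}
Let $\chi_1$ be any cutoff. By Lemma~\ref{analytic}, the $k$th Fourier coefficient of $\chi_1\rho_1$ is at most $N^C(CN/|k|)^{\lceil\log N\rceil}$. So for a large fixed $K$, the functions $\chi_1\rho_1$ and $V_{KN}*(\chi_1\rho_1)$ differ by $O(N^{-1})$ in $C^1$. Now apply Proposition~\ref{low}(2), with the cutoff $\chi_1$, to the translates of $V_{KN}$ and of $V_{KN}'$. This proves \eqref{density}.

For a smooth real $v$ supported in the bulk, let $\mathcal A=\pp^{-1}\sum_i\partial_i(v(\theta_i)\pp)$. Integration by parts gives $\E\mathcal A=0$ and
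\[
\E[S(f)\mathcal A]=\int f\,(v\rho_1)',\qquad \E\mathcal A^2=\E\Bigl[\sum_iv'(\theta_i)^2-\sum_{i,j}v(\theta_i)v(\theta_j)\,\partial_i\partial_j\log\pp\Bigr].
\]
No boundary terms arise, since the vector field $(v(\theta_i))_i$ is tangent to the collision hyperplanes. The singular part of the double sum is
\[
\frac\beta4\sum_{i<j}\frac{(v(\theta_i)-v(\theta_j))^2}{\sin^2((\theta_i-\theta_j)/2)} .
\]
Since $\rho_1\le CN$ and $\rho_2\le CN^2$ in the bulk, we obtain $\E\mathcal A^2\le CN^2\mathcal Q(v)$, where
\[
\mathcal Q(v)=\|v\|_2^2+\frac{\|v'\|_2^2}N+\iint_{\T^2}\frac{(v(x)-v(y))^2}{|e^{\ii x}-e^{\ii y}|^2}\,dx\,dy .
\]
By Cauchy--Schwarz and approximation, every $v\in H^1$ supported in the bulk satisfies
\begin{equation}\label{CR}
\Bigl(\int f\,(v\rho_1)'\Bigr)^2\le CN^2\mathcal Q(v)\Var S(f).
\end{equation}

Define $v_0$ by $\hat v_0(0)=0$ and $\hat v_0(k)=\min(|k|,N)\hat f(k)/(\ii k)$. Then $\mathcal Q(v_0)\le C\|f\|_{(n)}^2$. By \eqref{density}, the function $\mu=\chi/(1+e)$ satisfies
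\[
|\mu(x)-\mu(y)|\le C|x-y|+CN^{-1/2}\min(1,N|x-y|),
\]
so $\mathcal Q(\mu v_0)\le C\mathcal Q(v_0)$. With $v=\mu v_0$,
\[
\int f\,(v\rho_1)'=N\av{fv_0'}=N\sum_k\min(|k|,N)|\hat f(k)|^2\ge\frac N4\|f\|_{(n)}^2 .
\]
The last step uses $|\hat f(0)|^2\le2\sum_{k\ne0}|\hat f(k)|^2$, which holds because $f$ vanishes on half of $\T$. The lower bound now follows from \eqref{CR}.
\end{proof}

\subsection{Resampling inside small cells}

The last step is a version of Stein's method \cite{St}.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Normalize $f=f_n$ so that $\|f\|_{(n)}=1$. By part (1), $\Var S(f)$ lies between two positive constants, and $\epsilon_n=\|f\|_\infty\to0$. It suffices to show, for each $t$, that
\begin{equation}\label{goal}
\E e^{\ii tX(f)}-e^{-t^2\Var S(f)/2}\to0 .
\end{equation}

Fix a large integer $M$, and let $K_1=M$ and $K_{s+1}=3K_s^3$. The bands $K_sN\le|k|\le2K_s^3N$ are disjoint, so one of the first $M$ carries at most $1/M$ of $\|f\|_{(n)}^2$. Splitting the sequence into finitely many subsequences, we may assume that the corresponding $K=K_s$ does not depend on $n$. Put
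\[
h=\chi\,(f*V_{KN}),\qquad g_0=f-f*V_{K^3N},\qquad g=\chi g_0,\qquad\tau=\int g^2\rho_1 .
\]
Part (1) gives $\Var S(f-h-g)\le C/M$. With constants independent of $K$,
\[
\|h\|_\infty+\|g\|_\infty\le7\epsilon_n,\qquad\|h'\|_2^2\le CK^2N,\qquad N\|g_0\|_2^2\le1,\qquad\tau\le C .
\]

Divide $\T$ into cells of length $\ell=2\pi/(K^2N)$. Let $\E_i$ be conditional expectation given the cell of $\theta_i$ and the exact values of all the other angles. Write
\[
\Delta_ig=g(\theta_i)-\E_ig(\theta_i),\qquad \Delta_ih=h(\theta_i)-\E_ih(\theta_i),\qquad W=\sum_i\Delta_ig .
\]
We claim that
\begin{equation}\label{three}
\sum_i\|\Delta_ih\|^2=o_K(1),\qquad\sum_i\|\E_ig(\theta_i)\|^2=o_K(1),\qquad\sum_{i\ne j}|\E[\Delta_ig\,\Delta_jg]|=o_K(1).
\end{equation}
The first sum is at most $CN\ell^2\|h'\|_2^2\le C/K^2$, by $\rho_1\le CN$ and Poincar\'e's inequality on each cell.

For the second sum, let a bar denote the Lebesgue average over a cell $\Gamma$ in the first variable. By Cauchy--Schwarz,
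\[
\frac{(\int_\Gamma g\,\pp)^2}{\int_\Gamma\pp}\le2\bar g^2\int_\Gamma\pp+4\int_\Gamma g^2|\pp-\bar\pp| .
\]
Integrate over the other variables and sum over the cells. By Lemma~\ref{harnack}, the second sum is at most $CN\|\bar g\|_2^2+CN(N\ell)^{\min(\beta,1)}\|g\|_2^2$. We can write $g_0=G'$ with $\|G\|_2\le\|g_0\|_2/(K^3N)$. The sum of $|G|^2$ over the endpoints of the cells is at most $C(\|G\|_2^2/\ell+\|G\|_2\|g_0\|_2)$. Integrating by parts on each cell therefore gives
\[
\|\bar g\|_2^2\le C\bigl(\ell^{-2}\|G\|_2^2+\ell^{-1}\|G\|_2\|g_0\|_2\bigr)\le C\|g_0\|_2^2/K .
\]

For the third sum, condition on the cells of $\theta_i$ and $\theta_j$ and on all the other angles. Only cells meeting the support of $\chi$ matter. Suppose the two cells are at distance $d\ge\ell$. The mixed derivative of $\log\pp$ is $O(d^{-2})$, so the conditional law of $(\theta_i,\theta_j)$ has density $e^{O(\ell^2/d^2)}$ with respect to a product law. Thus $\E_jg(\theta_j)$ differs from a constant by at most $C\ell^2/d^2$ times the conditional $L^2$ norm of $g(\theta_j)$.

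The variable $\Delta_ig$ is orthogonal to $g(\theta_j)$ and to constants. So the conditional mean of $\Delta_ig\,\Delta_jg$ is at most $C\ell^2/d^2$ times that of $g(\theta_i)^2+g(\theta_j)^2$ in modulus. For $d<\ell$ the same holds with the factor $1$. The third sum is therefore at most
\[
CN^2\iint g(x)^2\min\Bigl(1,\frac{\ell^2}{(x-y)^2}\Bigr)dx\,dy\le CN^2\ell\|g\|_2^2\le\frac C{K^2},
\]
and \eqref{three} is proved.

By \eqref{three}, $\E[WS(g)]=\sum_i\|\Delta_ig\|^2=\tau+o_K(1)$ and $\E W^2=\tau+o_K(1)$. By Proposition~\ref{plateau}, $\E S(g)^2=\tau+o_K(1)$. Hence
\begin{equation}\label{SW}
\|S(g)-W\|=o_K(1).
\end{equation}
Since $\E W=0$ and $\E[WX(h)]=\sum_i\E[\Delta_ig\,\Delta_ih]=o_K(1)$, it follows that
\begin{equation}\label{varsum}
\E S(g)=o_K(1),\qquad\Var S(h+g)=\Var S(h)+\tau+o_K(1).
\end{equation}

For $|s|\le|t|$, put $U=tX(h)+sS(g)$ and $\Phi(s)=\E e^{\ii U}$. We have $U-\E_iU=t\Delta_ih+s\Delta_ig=O(\epsilon_n)$ and $\E[\Delta_ig\,e^{\ii\E_iU}]=0$. Taylor's formula gives
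\[
\E[We^{\ii U}]=\ii\,\E\Bigl[e^{\ii U}\sum_i\Delta_ig\,(t\Delta_ih+s\Delta_ig)\Bigr]+O(\epsilon_n).
\]
By \eqref{three}, the inner sum equals $sS(g^2)+o_K(1)$ in $L^1$. The statistic $S(g^2)$ has mean $\tau$, and by part (1) its variance is at most $CN\|g^2\|_2^2\le C\epsilon_n^2$. Using \eqref{SW}, we get $\Phi'(s)=-s\tau\Phi(s)+o_K(1)+O(\epsilon_n)$. Therefore
\[
\Phi(t)=e^{-t^2\tau/2}\,\E e^{\ii tX(h)}+o_K(1)+O(\epsilon_n).
\]
Apply Proposition~\ref{low}(3) to $h$, and use \eqref{varsum}. As $K\ge M$, the upper limit of the modulus in \eqref{goal} is bounded by a quantity that tends to $0$ as $M\to\infty$. This proves \eqref{goal}.
\end{proof}

\section{The Case $\beta>4$}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Now $\gamma<1/2$. Take a nonzero cutoff $\chi$ supported in $I$, fix a large integer $J$, and let $f=\chi\cos((N-J)\theta)$. We condition each term of \eqref{haldane} on $\F_{J+1}$ and let $N\to\infty$.

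The argument for \eqref{zeromean}, applied in $L^2$ to $\E[u_N\mid\F_{J+1}]$, shows that the zeroth harmonic contributes $O(N^{1-p/2})$. By \eqref{cond} and \eqref{fartail}, the harmonics $l\ge2$ contribute $O(N^{1-\min(4\gamma,1)+C\epsilon})$. Both bounds are $o(N^{1-\gamma})$ for small $\epsilon$.

For $l=1$ we have $f'B_N=-\frac{\ii N}2\chi\,(z^J-z^{2N-J})v_N+O(1)$. By \eqref{cond} and the Riemann--Lebesgue lemma,
\[
\frac{\E[S(f)\mid\F_{J+1}]-N\av f}{N^{1-\gamma}(J+1)^\gamma}=\operatorname{Re}\av{\chi z^Jv_{J+1}}+\mathcal R,\qquad\limsup_{N\to\infty}\|\mathcal R\|\le\frac CJ,
\]
with $C$ independent of $J$. Now $z^Jv_{J+1}=B_J+\alpha_J(1-B_J^2)+O(\alpha_J^2)$, and $\E B_J^2\to0$ in the bulk as $J\to\infty$. So for large $J$ and then large $N$, the covariance of the right side with $\alpha_J$ is at least $c/J-CJ^{-3/2}>0$. Hence $\Cov(S(f),\alpha_J)\ge c_JN^{1-\gamma}$, and Cauchy--Schwarz gives $\Var S(f)\ge cN^{2-4/\beta}$.
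\end{proof}

\appendix

\section{Moment Bounds for the Recursion}\label{app:phase}

\begin{proof}[Proof of Lemma~\ref{deriv}]
For $1<p<2$ and large $j$, Taylor's formula and \eqref{moments} give
\[
\E[P_j^p\mid\F_j]=1+\frac{\gamma p(p-1)+\gamma p(p+1)\cos2\psi_j-2p\mu_j\cos\psi_j}j+O(j^{-3/2}).
\]
Fix $L$. For $m\le L$ we have $\psi_{j+m}=\psi_j+m\theta+O_L(j^{-1/2})$ in conditional $L^2$. In the bulk, the sums over $m<L$ of $\cos2(\psi_j+m\theta)$ and of $\mu_{j+m}\cos(\psi_j+m\theta)$ are bounded independently of $L$. So, whatever the value of $\psi_j$,
\[
\E[(P_j\cdots P_{j+L-1})^p\mid\F_j]\le1+\frac{\gamma p(p-1)L+C}j+C_Lj^{-3/2}\le1+\frac L{2j},
\]
provided that $p$ is close to $1$, $L$ is large and $j\ge j_0$. Iteration yields
\[
\E[(P_i\cdots P_{j-1})^p\mid\F_i]\le C(j/i)^{1/2}\qquad(j_0\le i\le j).
\]
This proves the second claim. By \eqref{prufer} and Minkowski's inequality, the first claim follows once $\E\psi_{j_0}'(\theta)^p$ is known to be bounded in the bulk.

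Choose $s\in(0,1)$ smaller than all the parameters $s_j,t_j$. Decrease $p$ so that $q=p-s<1$. In the coordinate $y=\log|\tan(\psi/2)|$, the map $\psi_j\mapsto\psi_{j+1}-\theta$ is a translation $y\mapsto\tilde y$ by $\log\frac{1-\alpha_j}{1+\alpha_j}$. The density of this increment at $x$ is at most $C_je^{-s|x|}$. Also $P_j=\cosh y/\cosh\tilde y$ and $\cosh y=1/|\sin\psi_j|$.

As a function of $\tilde y$, $|\sin\psi_{j+1}|^{-q}$ is bounded apart from one integrable singularity, which lies in a bounded set. It follows that
\[
\E\bigl[|\sin\psi_{j+1}|^{-q}\bigm|\F_j\bigr]\le C_j,\qquad\E\bigl[P_j^p|\sin\psi_{j+1}|^{-q}\bigm|\F_j\bigr]\le C_j|\sin\psi_j|^{-q}.
\]
By induction, $\E[(\psi_j')^p|\sin\psi_j|^{-q}]$ is bounded in the bulk for each fixed $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{inside}]
Let $r=1-1/N$ and $H_j=1-|B_j(\zeta)|^2$, and evaluate $P_j$ at $\zeta$. Then $H_{j+1}=1-r^2+r^2P_jH_j$, so
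\[
H_j\ge(1-r^2)\sum_{N/4\le i\le j}r^{2(j-i)}P_i\cdots P_{j-1}\ge ce^{-2\Xi},\qquad\Xi=\max_{i\le N}\Bigl|\sum_{N/4\le m<i}\log P_m\Bigr| .
\]
For each real $t$ and large $N$, \eqref{moments} gives $\E[P_m^t\mid\F_m]\le1+C_t/N$ in this range. The maximal inequality for supermartingales then bounds every exponential moment of $\Xi$. So every negative moment of $H_j$ is bounded, and it remains to use $(1-H_j)^l\le C_A(lH_j)^{-A}$.
\end{proof}

\section{A Counting Bound}\label{app:count}

The following argument is a simple case of the loop equation method of Bourgade, Mody and Pain \cite{BMP}.

\begin{lemma}\label{count}
For $x$ in the bulk and $y\ge1/N$, the number of angles within distance $y$ of $x$ is at most $CNy+CZ$, where $\E e^{Z^2}\le C$.
\end{lemma}

\begin{proof}
We may assume $y\le1$. Put $x_j=\cos\theta_j$, $\zeta=\cos(x+\ii y)$, and
\[
m=-\ii\sin(x+\ii y)\sum_j\frac1{\zeta-x_j}-n,\qquad H=\operatorname{Re}m+n .
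\]
The quantity $H$ is a sum of Poisson kernels and is comparable to $y\sum_j|\zeta-x_j|^{-2}$. So the count is at most $CyH\le Cny+Cy|m|$.

Integrate by parts in the variables $x_j$ against
\[
v(t)=\frac{1-t^2}{\zeta-t}=\frac{1-\zeta^2}{\zeta-t}+\zeta+t,
\]
which vanishes at $\pm1$. For smooth $F$ this gives $\E[F\mathcal A]=-\E\sum_jv(x_j)\partial_jF$, where
\[
\mathcal A=-\tfrac\beta2\,m(m+2n)+O\bigl((H+n)/y\bigr).
\]
Take $F=\bar m|m|^{2q-2}$ for an integer $q\geq1$. Note that $\operatorname{Re}(m+2n)=H+n$ and $\sum_j|v(x_j)\partial_jm|\le CH/y^2$. Taking real parts yields
\[
\E\bigl[(H+n)|ym|^{2q}\bigr]\le C\,\E\bigl[(H+n)\bigl(|ym|^{2q-1}+q|ym|^{2q-2}\bigr)\bigr].
\]
By H\"older's inequality for the measure weighted by $H+n$, the left side is at most $(Cq)^q\,\E(H+n)$.

The case $q=1$ and the bound $H+n\le2n+|m|$ give $\E(H+n)^2\le(2n+C/y)\E(H+n)$, so that $\E(H+n)\le Cn$. Since $H\ge0$, we conclude that $\E|ym|^{2q}\le(Cq)^q$ for all $q$. Take $Z$ to be a small multiple of $y|m|$.
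\end{proof}

\begin{thebibliography}{99}

\bibitem{As} T. Assiotis, \emph{BKT transition for $\mathrm{Sine}_\beta$}, arXiv:2610.13484 (2026).

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. \textbf{390} (2022).

\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel and A. Nikeghbali, \emph{Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble}, arXiv:2611.02205 (2026).

\bibitem{CL} O. Costin and J. L. Lebowitz, \emph{Gaussian fluctuation in random matrices}, Phys. Rev. Lett. \textbf{75} (1995).

\bibitem{DP} I. Dumitriu and E. Paquette, \emph{Global fluctuations for linear statistics of $\beta$-Jacobi ensembles}, Random Matrices Theory Appl. \textbf{1} (2012); arXiv:1203.6103.

\bibitem{FTW} R. Feng, G. Tian and D. Wei, \emph{The Berry--Esseen theorem for circular $\beta$-ensemble}, preprint (2019).

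\bibitem{Ha} F. D. M. Haldane, \emph{Effective harmonic-fluid approach to low-energy properties of one-dimensional quantum fluids}, Phys. Rev. Lett. \textbf{47} (1981).

\bibitem{Jo} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. \textbf{91} (1998).

\bibitem{Ki} R. Killip, \emph{Gaussian fluctuations for $\beta$ ensembles}, Int. Math. Res. Not. (2008).

\bibitem{KN} R. Killip and I. Nenciu, \emph{Matrix models for circular ensembles}, Int. Math. Res. Not. (2004).

\bibitem{KS} R. Killip and M. Stoiciu, \emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J. \textbf{146} (2009).

\bibitem{MS} O. A. McBryan and T. Spencer, \emph{On the decay of correlations in $SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. \textbf{53} (1977).

\bibitem{So} A. Soshnikov, \emph{Gaussian limit for determinantal random point fields}, Ann. Probab. \textbf{30} (2002).

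\bibitem{St} C. Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol.~2 (1972).

\bibitem{Zh} A. Zhang, \emph{Almost-optimal CLT for G$\beta$E via Lorentzian polynomials}, arXiv:2610.24211 (2026).

\end{thebibliography}

\end{document}
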